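# The asymptotic behavior of the relativistic diffusion determines the space-time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a space-time can be reconstructed from its relativistic diffusion, up to isometry and without any symmetry assumption. When the future boundary is spacelike or is a null infinity, the law of the limit point of the diffusion determines the region visible from this boundary. In any globally hyperbolic space-time, the probabilities of returning to a connected open set determine the causal hull of this set. Both results rest on a Varadhan-type formula, valid on every Lorentz manifold, which expresses the high-energy decay of harmonic functions in terms of the affine length of light rays.

## 1. Introduction

A Riemannian metric can be read off from its Brownian motion, since by Varadhan's formula [Var] the small-time decay of the heat kernel gives the distance. On a Lorentz manifold, the role of Brownian motion is played by a process on the unit tangent bundle. Dudley [Dud] constructed it in Minkowski space-time, by integrating a hyperbolic Brownian motion. Franchi and Le Jan [FLJ] defined it on an arbitrary space-time $\mathcal M$. This *relativistic diffusion* $(\xi_s,\dot\xi_s)$ describes a particle whose acceleration, in its own rest frame, is a white noise of intensity $\sigma$.

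Much of the subsequent work asks how the geometry is reflected in the long-time behavior of the process. Bailleul [Bai08] determined the Poisson boundary in Minkowski space-time. The Schwarzschild and Gödel space-times are studied in [FLJ] and [Fra09]. Angst [Ang] showed that in Robertson–Walker space-times the path converges to a random point $\xi_\infty$ of the causal boundary, and described this convergence according to the expansion function and the curvature of the fiber. Angst and Tardif [AT] then computed the Poisson boundary in expanding Robertson–Walker space-times and in those of constant curvature.

These studies start from an explicit metric and use its symmetries. We consider the converse question, for general metrics: *how much of the geometry does the law of $\xi_\infty$ retain?* One might expect to recover little more than the causal structure, since the causal boundary is conformally invariant. In fact one recovers the metric itself.

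**Theorem** (Theorem 3.3 below). *Let $\mathcal M$ be a space-time whose future boundary $S$ is a null infinity or a non-compact spacelike Cauchy hypersurface, in the sense of Sect. 2.1. Let $U$ be a connected open neighborhood of a future inextendible timelike curve. Then the laws of $\xi_\infty$ on $S$, for initial conditions over $U$, determine $I^+(U)\cap I^-(S)$ up to isometry.*

The set $U$ is given with its metric and can be an arbitrarily thin tube. The boundary $S$ is given only as a topological space. The region obtained is optimal, since no path going from $U$ to $S$ leaves it. Theorem 3.4 gives a version in terms of bounded harmonic functions, in which $S$ is not given at all.

Our second result needs no assumption at infinity.

**Theorem** (Theorem 3.2 below). *Let $U$ be a connected open subset of a globally hyperbolic space-time. The probabilities that the diffusion started over $U$ visits the open subsets of $U$ determine $I^+(U)\cap I^-(U)$ up to isometry.*

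Thus an observer who releases particles near his worldline, and records only where they come back, can reconstruct the whole region with which he can exchange signals.

Both theorems follow from one asymptotic formula. Let $k$ be a null vector at $x$, and let $v_E\sim Ek$ be unit timelike vectors. Let $h\ge0$ be a bounded harmonic function, and suppose that the light ray $\lambda\mapsto\exp_x(\lambda k)$ exits the support of $h$ at $\lambda=\Lambda$. Then

$$\lim_{E\to\infty}\frac1E\log h(x,v_E)=-\frac{2}{\sigma^2\Lambda}.\tag{1.1}$$

The precise statement is Theorem 3.1. The reason is that a very energetic particle cannot turn before it has lost almost all its energy, and that in the affine parameter this energy is a squared Bessel process. The affine parameter is not conformally invariant, which is why (1.1) detects the conformal factor.

To our knowledge, inverse problems for the relativistic diffusion have not been considered before. The Riemannian counterpart of Theorem 3.2 is a form of the anisotropic Calderón problem. It is treated in [LTU] for analytic metrics, and a solution of the smooth problem has recently been announced [OAI].

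In Lorentzian signature, Kurylev, Lassas and Uhlmann [KLU] recovered the conformal class of a causal diamond from a semilinear wave equation. Balehowsky, Kujanpää, Lassas and Liimatainen [BKLL] recovered the metric from the Boltzmann equation, and [AILT] treats nonlinear scattering data. These works use the nonlinearity to create point sources. For the linear wave equation, the results of [AFO] and [ORS] require curvature bounds or closeness to the Minkowski metric; see also the counterexamples in [OS]. Here the equation is linear and the metric is an arbitrary globally hyperbolic one.

We borrow the idea of labelling an event by the trace of its future on the detector from the light observation sets of [KLU] and the light-cone cuts of [KN, EH]. For small-time asymptotics of a model of Dudley's diffusion, see [Fra12].

Section 2 sets up the geometric and probabilistic framework, Section 3 states the results, and Section 4 contains the proofs.

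## 2. Geometrical and probabilistic background

### 2.1 Space-times and their future boundary

A *space-time* is a connected, time-oriented, smooth Lorentz manifold $(\mathcal M,g)$ of signature $(-,+,\dots,+)$ and dimension $d+1\ge3$. We use the usual notation $\ll$, $\le$, $I^\pm$, $J^\pm$, and call $P$ a *past set* if $I^-(P)\subset P$. The following facts are classical [ON, Chapters 10 and 14].

**(C1)** The sets $I^\pm(A)$ are open, and $x\ll y\le z$ or $x\le y\ll z$ implies $x\ll z$. If $y\in J^+(x)\setminus I^+(x)$, every causal curve from $x$ to $y$ is an unbroken null geodesic, up to parametrization.

**(C2)** Let $\mathcal M$ be globally hyperbolic and $K,K'$ compact. Then $J^\pm(K)$ is closed and $J^+(K)\cap J^-(K')$ is compact. Causal curves contained in $K$ have endpoints and uniformly bounded length. An inextendible null geodesic is a closed embedded curve.

For $U\subset\mathcal M$ open, $T^1_+U$ and $L^+U$ denote the sets of future-directed unit timelike vectors and of future-directed null vectors based in $U$. For $k\in L^+\mathcal M$, let $\gamma_k:[0,\lambda_+(k))\to\mathcal M$ be the maximal geodesic with initial velocity $k$. It has no future endpoint in $\mathcal M$. We write $\exp k=\gamma_k(1)$ when $\lambda_+(k)>1$.

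Two space-times *share* an open set $U$ if $U$ is an open subset of both, on which their metrics and time orientations agree.

The results on the limit point use the following assumption.

**Hypothesis 1.** There is a globally hyperbolic space-time $(\widehat{\mathcal M},\hat g)$ containing $\mathcal M$ as an open past set, with $\hat g$ conformal to $g$ on $\mathcal M$ and with the same time orientation. The boundary $S$ of $\mathcal M$ in $\widehat{\mathcal M}$ is a non-empty, connected, smooth embedded hypersurface, and one of the following holds.

- **(a)** $S$ is spacelike.
- **(b)** $S$ is null, and near each of its points $g=\varrho^{-2p}\hat g$. Here $p\ge1$ is a constant and $\varrho$ is a smooth function with $d\varrho\neq0$, such that locally $\mathcal M=\{\varrho>0\}$ and $S=\{\varrho=0\}$.

In case (a) the conformal factor is unrestricted. Case (b) with $p=1$ is Penrose's null infinity.

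Under Hypothesis 1, causal relations are taken in $\widehat{\mathcal M}$. We have $J^-(x)\subset\mathcal M$ for $x\in\mathcal M$, so $\mathcal M$ is globally hyperbolic. For $y\in S$ we have $I^-(y)\subset\mathcal M$ and $J^-(y)\subset\mathcal M\cup S$. The map $y\mapsto I^-(y)$ identifies $S$ with a part of the future causal boundary.

It follows that a causal curve joining two points of $S$ lies in $S$. In case (a) it is therefore constant. In case (b) it lies on a null generator of $S$, and these generators are inextendible null geodesics because $S$ is closed. Consequently:

**(C3)** A null geodesic issued from $\mathcal M$ is never tangent to $S$, and meets $S$ at most once. For $e\in S$, the closed set $J^+(e)\cap S$ has empty interior in $S$.

**Example 2.1.**

1. Take a Robertson–Walker space-time $-dt^2+\alpha(t)^2h$ on $(0,T)\times M$ with finite horizon, that is $\int^Tdt/\alpha<\infty$. In conformal time it satisfies (a), and $S\simeq M$ is a Cauchy hypersurface. More generally, (a) holds for the past of any spacelike Cauchy hypersurface of a globally hyperbolic space-time, with any conformal factor. This covers asymptotically de Sitter space-times.

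2. Let $(\vartheta,\chi)$ be the time and the polar angle on the Einstein cylinder $\mathbb R\times\mathbb S^d$, and let $\omega=\cos\vartheta+\cos\chi$. Minkowski space-time is $\{|\vartheta|+\chi<\pi\}$ with metric $\omega^{-2}\hat g$. It satisfies (b) with $p=1$ and $\widehat{\mathcal M}=\{\chi-\pi<\vartheta<\pi\}$.

3. The flat Robertson–Walker space-time with $\alpha(t)=t^c$, $0<c<1$, satisfies (b). One takes $\widehat{\mathcal M}=\{0<\vartheta<\pi\}$, $p=1/(1-c)$, and $\varrho$ proportional to $\omega(\sin\vartheta)^{-c}$.

### 2.2 The relativistic diffusion

Fix $\sigma>0$. The relativistic diffusion $Z_s=(\xi_s,\dot\xi_s)$, $0\le s<\tau$, is the diffusion on $T^1_+\mathcal M$ with generator

$$\mathcal L=\mathcal L_0+\frac{\sigma^2}{2}\Delta_{\mathcal V},$$

where $\mathcal L_0$ generates the geodesic flow and $\Delta_{\mathcal V}$ is the vertical Laplacian. We write $\mathbb P_z$ for its law when $Z_0=z=(x,v)$.

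We use the following construction [FLJ, Theorem 1]. Let $V$ be a diffusion with generator $\frac{\sigma^2}2\Delta$ on the unit hyperboloid $\mathbb H^d\subset\mathbb R^{1,d}$, and let $X_s=\int_0^sV_t\,dt$. Let $\Psi_0:\mathbb R^{1,d}\to T_x\mathcal M$ be an orthonormal frame with $\Psi_0V_0=v$. The *development* of $X$ is the maximal solution of the ordinary differential equation

$$\dot\Psi_s=\sum_{j=0}^dH_j(\Psi_s)\,\dot X^j_s,\tag{2.1}$$

where the $H_j$ are the canonical horizontal vector fields on the frame bundle. Then $\xi_s$ is the base point of $\Psi_s$, and $\dot\xi_s=\Psi_sV_s$.

**(D)** Almost surely, the path $\xi$ has no future endpoint in $\mathcal M$.

Indeed, a causal curve with an endpoint has finite length in a chart around this point. Hence $\tau$ would be finite and the parallel frame $\Psi_s$ would converge, so that the solution of (2.1) could be continued.

For a vector field $Y$ on $\mathcal M$, set $a_Y=-g(Y,\dot\xi)$. Let $\Gamma(f,f')\,ds$ denote the bracket of $f(Z_s)$ and $f'(Z_s)$. Then

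$$\mathcal La_Y=\frac{d\sigma^2}2a_Y-\frac12(\mathrm{Lie}_Yg)(\dot\xi,\dot\xi),\qquad \Gamma(a_Y,a_{Y'})=\sigma^2\big(a_Ya_{Y'}+g(Y,Y')\big).\tag{2.2}$$

The vertical fields, their brackets with $\mathcal L_0$, and one further bracket with the vertical fields span the tangent space of $T^1_+\mathcal M$. So $\mathcal L$ satisfies the parabolic Hörmander condition, and the semigroup $Q_s$ of the diffusion has a smooth density [IK]. By Fatou's lemma, $Q_su$ is lower semicontinuous for every Borel function $u\ge0$.

**Definition 2.1.** A function $u:T^1_+\mathcal M\to[0,\infty)$ is *superharmonic* if it is bounded, lower semicontinuous, and satisfies $u(z)\ge\mathbb E_z[u(Z_T);T<\tau]$ for all $z$ and all stopping times $T$.

It is *harmonic over* an open set $O\subset\mathcal M$ if equality holds whenever $T$ is bounded and $Z$ stays in a fixed compact subset of $T^1_+O$ during $[0,T]$. We denote by $\mathcal H^+(\mathcal M)$ the set of superharmonic functions that are harmonic over $\mathcal M$.

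By hypoellipticity, $\mathcal H^+(\mathcal M)$ is the cone of bounded non-negative smooth solutions of $\mathcal Lh=0$. We will not need this fact.

**Example 2.2.** We use three families of functions.

1. *Hitting probabilities.* For $B\subset\mathcal M$ open, $u_B(z)=\mathbb P_z(\xi_s\in B\text{ for some }s<\tau)$.

2. *Green potentials.* For $\mathcal M$ globally hyperbolic and $f\in C_c^\infty(\mathcal M)$ non-negative, $Gf(z)=\mathbb E_z\int_0^\tau f(\xi_s)\,ds$. This function is bounded by (C2) and solves $\mathcal Lu=-f$. In this case we put $B=\{f>0\}$.

3. *Exit probabilities.* Under Hypothesis 1 and for $B\subset S$ open, $\nu_z(B)=\mathbb P_z(\xi_\infty\in B)$. Here $\xi_\infty$ is the limit of $\xi_s$ in $\widehat{\mathcal M}$ as $s\to\tau$, when this limit exists. The measure $\nu_z$ may have mass less than one, for instance in the presence of a black hole.

Each of these functions is the increasing limit of its images under $Q_s$ as $s\downarrow0$, so it is lower semicontinuous. By the strong Markov property, it is superharmonic, and harmonic over $\mathcal M\setminus\overline B$.

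## 3. Statement of the results

### 3.1 Positivity sets

**Proposition 3.1.**

*(i) For every superharmonic function $u$, there is an open past set $P(u)\subset\mathcal M$ such that $u(x,v)>0$ if and only if $x\in P(u)$.*

*(ii) For the three families of Example 2.2, $P(u)=I^-(B)$.*

Part (i) is a support argument of the kind used in [Bai11]. The substantial point is (ii) at null infinity.

### 3.2 High-energy asymptotics

The next theorem requires no causality or completeness assumption.

**Theorem 3.1.** *Let $\mathcal M$ be a space-time and $u$ a superharmonic function. Let $k$ be a future-directed null vector at $x$, and let $v_E$ be future-directed unit vectors at $x$ with $v_E/E\to k$ as $E\to\infty$. Let $0<\Lambda<\lambda_+(k)$.*

*(i) If $\gamma_k(\Lambda)\in P(u)$, then*

$$\liminf_{E\to\infty}\frac1E\log u(x,v_E)\ge-\frac2{\sigma^2\Lambda}.$$

*(ii) If $\gamma_k(\Lambda)\notin\overline{P(u)}$ and $u$ is harmonic over a neighborhood of $\gamma_k([0,\Lambda])$, then*

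$$\limsup_{E\to\infty}\frac1E\log u(x,v_E)\le-\frac2{\sigma^2\Lambda}.$$

In particular, (1.1) holds for $h\in\mathcal H^+(\mathcal M)$ whenever $\gamma_k$ lies in $P(h)$ before $\Lambda$ and outside $\overline{P(h)}$ after $\Lambda$.

**Remark 3.1.** The constant can be checked in Minkowski space-time. A point of $S$ is a null hyperplane $\{t-\langle x,\theta\rangle=\delta\}$. For the diffusion started from $(0,v)$, the density of $(\theta_\infty,\delta_\infty)$ is proportional to

$$\delta^{-d}\exp\Big(-\frac{2(v^0-\langle\vec v,\theta\rangle)}{\sigma^2\delta}\Big),$$

see [Bai08] for $d=3$. For $v\sim Ek$ the exponent is asymptotic to $-2E/(\sigma^2\Lambda)$, where $\Lambda$ is the parameter at which $\gamma_k$ crosses the hyperplane.

### 3.3 Reconstruction from return probabilities

From now on, an index $i=1,2$ refers to the space-time $\mathcal M_i$. The parameter $\sigma$ is the same for both.

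**Theorem 3.2.** *Let $\mathcal M_1,\mathcal M_2$ be globally hyperbolic space-times sharing a connected open set $U$. The following are equivalent.*

*(i) $u^1_B=u^2_B$ on $T^1_+U$ for every open set $B\subset U$.*

*(ii) $G^1f=G^2f$ on $T^1_+U$ for every non-negative $f\in C_c^\infty(U)$.*

*(iii) There is an isometry from $I_1^+(U)\cap I_1^-(U)$ onto $I_2^+(U)\cap I_2^-(U)$ which is the identity on $U$.*

The data in (i) contain neither the proper time of the particle nor its velocity at detection. Condition (ii) concerns the local source-to-solution map of the linear equation $\mathcal Lu=-f$.

### 3.4 Reconstruction from the limit point

**Theorem 3.3.** *Let $\mathcal M_1,\mathcal M_2$ satisfy Hypothesis 1 and share a connected open set $U$ which contains, in each of them, a future inextendible timelike curve. Suppose that a homeomorphism $S_1\to S_2$ maps $\nu^1_z$ to $\nu^2_z$ for every $z\in T^1_+U$. Set*

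$$W_i=\{q\in I_i^+(U)\cap I_i^-(S_i):\ S_i\not\subset J_i^+(q)\}.$$

*Then there is an isometry from $W_1$ onto $W_2$ which is the identity on $U\cap W_1$.*

*If $S_i$ is null, or is a non-compact Cauchy hypersurface of $\widehat{\mathcal M}_i$, then $W_i=I_i^+(U)\cap I_i^-(S_i)$.*

**Example 3.1.** Let $U$ be a tube around a comoving worldline, in a Robertson–Walker space-time of Example 2.1 with fiber $\mathbb R^d$ or $\mathbb H^d$. The law of $\xi_\infty$ determines the whole future of $U$, among all space-times satisfying Hypothesis 1, symmetric or not.

For a tube around the time axis of Minkowski space-time, $W_1=\mathbb R^{1,d}$ is geodesically complete, hence inextendible. So $\mathcal M_2$ is Minkowski space-time.

**Remark 3.2.** Some assumption on the boundary is necessary. For a static product $\mathbb R\times K$ with $K$ compact, the future causal boundary is a single point, and $\xi_\infty$ carries no information.

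When $S$ is compact, the theorem does not reach the early events whose future contains all of $S$. We do not know whether these are determined. We also make no claim of stability: the reconstruction uses exponentially small probabilities.

### 3.5 Reconstruction from bounded harmonic functions

Under a completeness assumption, the identification of the boundaries can be dropped.

**Theorem 3.4.** *Let $\mathcal M_1,\mathcal M_2$ satisfy Hypothesis 1 and share a set $U$ as in Theorem 3.3. Assume that both are future null geodesically complete, that $\mathcal M_i=I^-(S_i)$, and that $S_i$ is null or is a non-compact Cauchy hypersurface. If*

$$\{h|_{T^1_+U}:h\in\mathcal H^+(\mathcal M_1)\}=\{h|_{T^1_+U}:h\in\mathcal H^+(\mathcal M_2)\},$$

*then there is an isometry from $I_1^+(U)\cap\mathcal M_1$ onto $I_2^+(U)\cap\mathcal M_2$ which is the identity on $U$.*

## 4. Proofs of the results

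Sections 4.1 and 4.2 are probabilistic, and prove Proposition 3.1 and Theorem 3.1. In Sect. 4.3 we deduce that the data decide whether two light rays issued from $U$ reach the same event at given affine parameters. In Sect. 4.4 we build the isometry from this information.

### 4.1 Positivity sets

*Proof of Proposition 3.1 (i).* Suppose that $u(x',v')>0$. Let $x=x'$ or $x\ll x'$, and let $v$ be any future-directed unit vector at $x$. By lower semicontinuity, $u$ is positive on an open set containing a point $(x'',v'')$ with $x'\ll x''$.

There is a $C^1$ timelike curve from $x$ to $x''$ with initial velocity $v$ and final velocity $v''$. It is the development of a curve in $\mathbb R^{1,d}$ whose velocity is a continuous path in $\mathbb H^d$. With positive probability, $V$ stays uniformly as close to this path as we wish. By continuous dependence in (2.1), there is a time $s$ at which $u(Z_s)>0$ with positive $\mathbb P_{(x,v)}$-probability. Hence $u(x,v)>0$. ∎

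*Proof of Proposition 3.1 (ii).* Hitting probabilities and Green potentials are positive over $B$. They vanish at $(x,v)$ unless some timelike curve from $x$ meets $B$. This settles the first two families.

Let $u(z)=\nu_z(B)$. Clearly $P(u)\subset I^-(B)$. Since $P(u)$ is a past set, it remains to show that every $y\in B$ is a limit of points of $P(u)$.

**Case (a).** Near $y$, choose a coordinate $t$ with timelike differential such that $\mathcal M=\{t<0\}$. A future-directed causal curve in $\mathcal M$ starting from a point $x$ close to $y$ has coordinate length at most $C|t(x)|$. So the diffusion converges to a point close to $y$. By (D) this point lies in $S$, hence in $B$.

**Case (b).** Let $O$ be a small coordinate neighborhood of $y$ with $\overline O\cap S\subset B$. Let $Y$ be a future-directed $\hat g$-unit timelike vector field, and let $N$ be the $\hat g$-gradient of $\varrho$. Along $S$, the field $N$ is null and future-directed. Hence $N\varrho=\hat g(N,N)=O(\varrho)$. After shrinking $O$, we may assume that $\varrho\le1$ and that $-\hat g(Y,N)$ lies between two positive constants.

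Put $\theta=1/(2p-1)\in(0,1]$, and define on $T^1_+(O\cap\mathcal M)$

$$r=\theta\varrho^{1-2p},\qquad a=a_Y,\qquad b=a_N.$$

Then $dr_s=b_s\,ds$, $\varrho^{-1}\asymp r^\theta$ and $\varrho^{-2p}\asymp r^{1+\theta}$. Moreover $|b|\le Ca$, and the coordinate speed satisfies $|\dot\xi|\le Car^{-1-\theta}$. For any smooth vector field $Y'$ near $\overline O$,

$$\tfrac12(\mathrm{Lie}_{Y'}g)(\dot\xi,\dot\xi)=\tfrac12\varrho^{-2p}(\mathrm{Lie}_{Y'}\hat g)(\dot\xi,\dot\xi)+p\,\frac{Y'\varrho}{\varrho}=O(a^2r^{-1-\theta})+p\,\frac{Y'\varrho}{\varrho}.$$

Therefore (2.2) gives

$$\mathcal La=\tfrac{d\sigma^2}2a+O(a^2r^{-1-\theta}+r),\qquad \mathcal Lb=\tfrac{d\sigma^2}2b+O(a^2r^{-1-\theta}+1),$$

$$\Gamma(a,b)=\sigma^2ab+O(r^2),\qquad \Gamma(b,b)=\sigma^2b^2+O(r).$$

Where $b>0$, set $\varphi=a/b$, which is bounded below by a positive constant. Let $\kappa=(d-1)\sigma^2/2$. By Itô's formula,

$$\begin{aligned}
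\mathcal L\log b&=\kappa+O\big(\varphi^2br^{-1-\theta}+b^{-1}+rb^{-2}\big),\\
\Gamma(\log b,\log b)&=\sigma^2+O(rb^{-2}),\\
\mathcal L\varphi&=O\big(\varphi^3br^{-1-\theta}+rb^{-1}+r^2b^{-2}+\varphi b^{-1}+\varphi rb^{-2}\big).
\end{aligned}\tag{4.1}$$

In the last line the main terms of $\mathcal La/b-a\mathcal Lb/b^2-\Gamma(a,b)/b^2+a\Gamma(b,b)/b^3$ have cancelled.

For large $R$, choose $x_R\in O\cap\mathcal M$ with $r(x_R)=R$ and $x_R\to y$. Take the initial velocity in the plane spanned by $Y$ and a non-zero vector orthogonal to both $Y$ and $N$. Then $b=-\hat g(Y,N)\,a$, and $a$ can take any value at least equal to $\varrho^{-p}=O(R)$. We can thus arrange that $b_0\asymp R$ and $\varphi_0\asymp1$.

Let $R_s=Re^{\kappa s}$ and $\varepsilon=\theta/20$. Let $T$ be the first time at which one of the conditions

$$\xi_s\in O,\qquad R_s^{1-\varepsilon}<b_s<R_s^{1+\varepsilon},\qquad \varphi_s<R_s^{5\varepsilon}\tag{4.2}$$

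fails, with $T=\tau$ if none does. For $s<T$, integrating $dr_s=b_s\,ds$ gives $cR_s^{1-\varepsilon}\le r_s\le CR_s^{1+\varepsilon}$. Hence

$$br^{-1-\theta}+b^{-1}+rb^{-2}\le CR_s^{-17\varepsilon},\qquad rb^{-1}\le CR_s^{2\varepsilon}.$$

With (4.1), we obtain for $s<T$, with constants independent of $R$,

$$|\dot\xi|\le CR_s^{-12\varepsilon},\quad|\mathcal L\log b-\kappa|\le CR_s^{-7\varepsilon},\quad\Gamma(\log b,\log b)\le C,\quad|\mathcal L\varphi|\le CR_s^{4\varepsilon}.$$

We now examine the three conditions in (4.2).

- The coordinate length of the path before $T$ is $O(R^{-12\varepsilon})$. So for large $R$ the first condition does not fail at $T$.

- We have $\log(b_s/R_s)=O(1)+M_s$, where $M$ is a continuous local martingale with $\langle M\rangle_s\le Cs$. By the exponential martingale inequality, $|M_s|$ reaches $\frac\varepsilon2(\log R+\kappa s)$ with probability at most $2R^{-c}$. For large $R$, this bounds the probability that the second condition fails at $T$.

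- The process $\varphi_sR_s^{-5\varepsilon}+C\int_s^\infty R_t^{-\varepsilon}dt$ is a non-negative local supermartingale up to $T$, with initial value $O(R^{-\varepsilon})$. So the third condition fails at $T$ with probability $O(R^{-\varepsilon})$.

Thus, for large $R$, we have $T=\tau$ with positive probability. On this event the path has finite coordinate length and converges to a point of $\overline O$. By (D) this point lies in $S$, hence in $B$. So $x_R\in P(u)$. ∎

### 4.2 High-energy asymptotics

We first work in Minkowski space-time. Let $(e_0,\dots,e_d)$ be the canonical basis, $\mathbf k=e_0+e_1$ and $\bar{\mathbf k}=e_0-e_1$. We denote by $|\cdot|$ the Euclidean norm.

**Lemma 4.1.** *Let $V$ start from $V_0^E$, where $V_0^E/E\to\mathbf k$, and let $\Lambda>0$. There is an almost surely finite stopping time $T$ with the following property. For every $\delta>0$ there is a compact set $K\subset\mathbb H^d$, independent of $E$, such that*

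$$\limsup_{E\to\infty}\frac1E\log\mathbb P\big(|X_T-\Lambda\mathbf k|>\delta\big)\le-\frac2{\sigma^2\Lambda},\tag{4.3}$$

$$\liminf_{E\to\infty}\frac1E\log\mathbb P\big(|X_T-\Lambda\mathbf k|\le\delta,\ V_T\in K\big)\ge-\frac2{\sigma^2\Lambda}.\tag{4.4}$$

*Proof.* We use horospherical coordinates

$$V=y\Big(\mathbf k+m+\tfrac14|m|^2\bar{\mathbf k}\Big)+\frac1{4y}\bar{\mathbf k},\qquad y>0,\quad m\in\mathrm{span}(e_2,\dots,e_d).$$

The hyperbolic metric is $y^{-2}dy^2+y^2|dm|^2$. Hence, for independent Brownian motions $\beta$ and $\beta'$,

$$dy=\sigma y\,d\beta+\frac{d\sigma^2}2y\,ds,\qquad dm=\sigma y^{-1}d\beta'.$$

The assumption on $V_0^E$ gives $y_0/E\to1$ and $m_0\to0$.

We perform Lamperti's time change [Lam], $\lambda=\int_0^sy_t\,dt$. This clock tends to infinity, and we let $T$ be the time at which it reaches $\Lambda$. From now on $y$ and $m$ are indexed by $\lambda\in[0,\Lambda]$.

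The process $y$ now has drift $d\sigma^2/2$ and bracket $\sigma^2y\,d\lambda$. It is therefore a multiple of a squared Bessel process of dimension $2d$, and can be realized as

$$y_\lambda=|\rho_\lambda|^2,\qquad\rho_\lambda=\sqrt{y_0}\,\mathbf e+\frac\sigma2w_\lambda,$$

where $w$ is a standard Brownian motion in $\mathbb R^{2d}$ and $\mathbf e$ is a unit vector. Given $y$, the process $m_\lambda-m_0$ is a Brownian motion run with the clock $\sigma^2\int_0^\lambda y^{-3}$. Finally,

$$X_T=\Lambda\mathbf k+\int_0^\Lambda m\,d\lambda+\frac14\bar{\mathbf k}\int_0^\Lambda\big(|m|^2+y^{-2}\big)\,d\lambda.$$

Choose $\eta>0$ and $A\ge1$, depending only on $\delta$ and $\Lambda$, such that $|X_T-\Lambda\mathbf k|\le\delta$ whenever $\sup|m|\le\eta$ and $\inf y\ge A^2$.

*Upper bound.* Fix $\varepsilon\in(0,1)$. Considering the component of $\rho$ along $\mathbf e$, we get

$$\mathbb P\big(\inf y<\varepsilon^2y_0\big)\le\exp\Big(-\frac{2(1-\varepsilon)^2y_0}{\sigma^2\Lambda}\Big).$$

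Outside this event and for large $E$, we have $\inf y\ge A^2$, and the clock of $m$ is at most $\sigma^2\Lambda\varepsilon^{-6}y_0^{-3}$. The conditional probability that $\sup|m|>\eta$ is then at most $C\exp(-cE^3)$. Letting $E\to\infty$ and then $\varepsilon\to0$ gives (4.3).

*Lower bound.* Let $f$ be the affine function with $f(0)=\sqrt{y_0}$ and $f(\Lambda)=A+1$. By the Cameron–Martin formula and the symmetry $w\mapsto-w$,

$$\mathbb P\big(\sup|\rho-f\mathbf e|\le1\big)\ge\exp\Big(-\frac{2(\sqrt{y_0}-A-1)^2}{\sigma^2\Lambda}\Big)\,\mathbb P\big(\sup|w|\le2/\sigma\big).$$

On this event and for large $E$, we have $\inf y\ge A^2$ and $y_\Lambda\le(A+2)^2$. The clock of $m$ is then at most $\sigma^2\Lambda$. So the conditional probability that $\sup|m|\le\eta$ is bounded below by a positive constant. This gives (4.4) with $K=\{A^2\le y\le(A+2)^2,\ |m|\le\eta\}$. ∎

The passage to a curved space-time is deterministic. In the setting of Theorem 3.1, fix a frame $\Psi_0$ at $x$ with $\Psi_0\mathbf k=k$. Let $\Psi^*$ be its parallel transport along $\gamma_k$ up to $\gamma_k(\Lambda)$.

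**Lemma 4.2.** *Let $O$ be a neighborhood of $\gamma_k([0,\Lambda])$ and $\mathcal W$ a neighborhood of $\Psi^*$. There is $\delta>0$ with the following property. Let $c$ be a $C^1$ future-directed timelike curve in $\mathbb R^{1,d}$, from $0$ to a point within distance $\delta$ of $\Lambda\mathbf k$. Then the development of $c$ from $\Psi_0$ is defined along the whole of $c$, lies over $O$, and ends in $\mathcal W$.*

*Proof.* Let $c_n$ be such curves with endpoints tending to $\Lambda\mathbf k$. Development does not depend on the parametrization, so we parametrize $c_n$ on $[0,1]$ proportionally to the time coordinate. The curves $c_n$ are then uniformly Lipschitz.

The vectors $c_n(t)$ and $c_n(1)-c_n(t)$ belong to the closed future cone, and their sum tends to $\Lambda\mathbf k$, which lies on an extremal ray of this cone. It follows that $c_n(t)\to t\Lambda\mathbf k$. Hence $\dot c_n\to\Lambda\mathbf k$ in the weak-$*$ topology of $L^\infty$.

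Multiply the fields $H_j$ by a compactly supported function equal to one near the horizontal lift of $\gamma_k|_{[0,\Lambda]}$. The solutions $\Psi^n$ of the modified equation (2.1) driven by $c_n$ are uniformly Lipschitz and stay in a compact set. Any uniform limit of a subsequence solves the modified equation driven by $t\Lambda\mathbf k$, so it is the horizontal lift. Therefore $\Psi^n$ converges uniformly to this lift. For large $n$ the cut-off plays no role, and the conclusion holds for $c_n$. ∎

*Proof of Theorem 3.1.* Start $V$ from $\Psi_0^{-1}v_E$, and let $T$ be given by Lemma 4.1.

(i) Take $\mathcal W$ compact and lying over $P(u)$. Let $\delta$ be given by Lemma 4.2 and $K$ by Lemma 4.1. On the event in (4.4), we have $T<\tau$, and $Z_T=\Psi_TV_T$ belongs to a compact subset of $T^1_+P(u)$ that does not depend on $E$. On this compact set $u\ge c>0$, by lower semicontinuity. Hence

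$$u(x,v_E)\ge c\,\mathbb P\big(|X_T-\Lambda\mathbf k|\le\delta,\ V_T\in K\big),$$

and (4.4) concludes the proof.

(ii) Take $O$ open and such that $u$ is harmonic over $O$. Take $\mathcal W$ lying over the complement of $\overline{P(u)}$, and let $\delta$ be given by Lemma 4.2. Exhaust $T^1_+O$ by relatively compact open sets. Let $T_n$ be the minimum of $T$, of $n$, and of the exit time from the $n$-th set. Then $u(x,v_E)=\mathbb E[u(Z_{T_n})]$ for large $n$.

On the event $\{|X_T-\Lambda\mathbf k|\le\delta\}$, we have $T_n=T$ for large $n$, and $u(Z_T)=0$. By dominated convergence,

$$u(x,v_E)\le\|u\|_\infty\,\mathbb P\big(|X_T-\Lambda\mathbf k|>\delta\big),$$

and (4.3) concludes the proof. ∎

### 4.3 Shadows

We treat Theorems 3.2 and 3.3 together. A *detector* $D$ is one of the following.

- A connected open subset of a globally hyperbolic space-time $\mathcal M$. In this case we put $(\widehat{\mathcal M},\hat g)=(\mathcal M,g)$.
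- The boundary $S$ of Hypothesis 1.

For $B$ open in $D$, we write $u_B$ for the hitting probability in the first case and for the exit probability in the second. In both cases $u_B$ is superharmonic, it is harmonic over $\mathcal M\setminus\overline B$, and $P(u_B)=I^-(B)$.

The *shadow* of $q\in\mathcal M$ is the closed subset $\mathrm{Sh}(q)=J^+(q)\cap D$ of $D$. We call $q$ *visible* if its shadow is neither empty nor equal to $D$. The next lemma is the analogue, in our setting, of the injectivity of the light observation sets in [KLU] and of the cuts in [EH].

**Lemma 4.3.**

*(i) $\mathrm{Sh}(q)$ is the closure of $I^+(q)\cap D$ in $D$. In particular, the visible points form an open set.*

*(ii) Two visible points with the same shadow are equal.*

*Proof.* Let $y\in\mathrm{Sh}(q)\setminus I^+(q)$ with $y\ne q$. Let $\ell$ be the final tangent vector of a null geodesic from $q$ to $y$, and let $\omega_\ell$ be the restriction of $\hat g(\ell,\cdot)$ to $T_yD$. We make two observations.

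First, $\omega_\ell$ is non-zero and determines $\ell$. This is clear if $D$ is open, or if $D$ is spacelike, since $\ell$ is null and future-directed. If $D$ is null with normal $N$, then $\hat g(\ell,N)\neq0$ by (C3). Any vector giving the same form is $\ell+tN$, and it is null only for $t=0$.

Second, a curve in $D$ leaving $y$ with a velocity $e$ such that $\omega_\ell(e)<0$ immediately enters $I^+(q)$. Indeed, let $y'$ be a point of the geodesic shortly before $y$. Near $y$, the local future light cone of $y'$ is a smooth hypersurface with normal $\ell$. The curve crosses it towards the future, and $I^+(y')\subset I^+(q)$.

These observations prove (i), the cases $y\in I^+(q)$ and $y=q$ being obvious.

For (ii), let $C$ be the common shadow of $q$ and $q'$, and let $\partial C$ be its boundary in $D$. Since $D$ is connected, $\partial C$ is not empty. It meets neither $I^+(q)$ nor $I^+(q')$.

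We first show that $q$ and $q'$ are causally related. In a chart of $D$ around a point of $\partial C$, take a nearby point outside $C$ and a point $y\in C$ nearest to it. Then $y\in\partial C$, and there is a smooth function $f$ near $y$ with $f(y)=0$, $df_y\ne0$, and $f\ge0$ on $C$.

If $y$ is one of $q,q'$, then it lies in the causal future of the other. Otherwise, let $\ell$ and $\ell'$ be the final tangent vectors of null geodesics from $q$ and $q'$ to $y$. By the second observation, $\omega_\ell(e)<0$ implies $df_y(e)\ge0$. So $\omega_\ell$ is a negative multiple of $df_y$, and the same holds for $\omega_{\ell'}$. By the first observation, $\ell$ and $\ell'$ are proportional. Thus $q$ and $q'$ lie on the same null geodesic.

Suppose now that $q\le q'$ and $q\ne q'$, and fix a causal curve from $q$ to $q'$. Every $y\in\partial C$ satisfies $q'\le y$ and $y\notin I^+(q)$. By (C1), the fixed curve is a null geodesic and $y$ lies on its extension.

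Hence $\partial C$ is contained in a closed embedded curve if $D$ is open. If $D=S$, it is a single point by (C3). In both cases it lies in a closed submanifold of codimension at least two, so $D\setminus\partial C$ is connected. But this set is the disjoint union of the interior of $C$ and of $D\setminus C$, and both are non-empty. This contradiction proves (ii). ∎

**Proposition 4.1.** *Let $\mathcal M_1,\mathcal M_2$ share an open set $U$. Let their detectors be identified, by a homeomorphism, with a single space $D$. Suppose that $u^1_B=u^2_B$ on $T^1_+U$ for every open set $B\subset D$. Let $k\in L^+U$. If $\exp^1k$ is defined and has a non-empty shadow, then $\exp^2k$ is defined and has the same shadow.*

*Proof.* Write $q_1=\exp^1k$, $\gamma=\gamma^2_k$ and $\lambda_+=\lambda_+^2(k)$. We define an exceptional set $\Sigma\subset D$.

- If the detector of $\mathcal M_2$ is an open set, $\Sigma$ is its intersection with the image of $\gamma$.
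- If the detector is $S_2$, then $\Sigma=J_2^+(e)\cap S_2$ when $\gamma$ has an endpoint $e\in S_2$, and $\Sigma=\emptyset$ otherwise.

By (C2) and (C3), $\Sigma$ is closed and has empty interior in $D$.

Let $y\in D\setminus\Sigma$ with $y\in I_1^+(q_1)$. We claim that $\lambda_+>1$ and that $\gamma(1)\in J_2^-(y)$.

Suppose that this is false. Then there is $\Lambda\in(0,1]$ with $\Lambda<\lambda_+$ and $\gamma(\Lambda)\notin J_2^-(y)$. If $\lambda_+>1$, we take $\Lambda=1$. If $\lambda_+\le1$ and there were no such $\Lambda$, then $\gamma$ would stay in a compact diamond of $\widehat{\mathcal M}_2$. It would have an endpoint $e\le y$, which cannot lie in $\mathcal M_2$. So the detector would be $S_2$, with $e\in S_2$ and $y\in\Sigma$, contrary to the choice of $y$.

Choose a small ball $B$ around $y$, with compact closure in $D\setminus\Sigma$, such that $\gamma(\Lambda)\notin J_2^-(\overline B)$. The function $u^2_B$ is harmonic over a neighborhood of $\gamma([0,\Lambda])$, and the closure of $P(u_B^2)$ lies in $J_2^-(\overline B)$. By Theorem 3.1 (ii),

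$$\limsup_{E\to\infty}\frac1E\log u^2_B(x,v_E)\le-\frac2{\sigma^2\Lambda}\le-\frac2{\sigma^2}.$$

On the other hand, $q_1$ belongs to the open set $I_1^-(B)$. So $\gamma^1_k(\Lambda')\in I_1^-(B)$ for some $\Lambda'>1$. By Theorem 3.1 (i),

$$\liminf_{E\to\infty}\frac1E\log u^1_B(x,v_E)\ge-\frac2{\sigma^2\Lambda'}>-\frac2{\sigma^2}.$$

This contradicts $u^1_B=u^2_B$ on $T^1_+U$, and proves the claim.

By Lemma 4.3 (i), the points $y$ considered above are dense in $\mathrm{Sh}(q_1)$. Hence $q_2=\exp^2k$ is defined and $\mathrm{Sh}(q_1)\subset\mathrm{Sh}(q_2)$. Exchanging the two space-times gives equality. ∎

### 4.4 Construction of the isometry

For $k\in L^+U$, set $\phi(k)=\dot\gamma_k(1)$ when it is defined. This is the time-one map of the geodesic flow, so it is a diffeomorphism between open subsets of $L^+\mathcal M$. If $\pi$ denotes the projection onto $\mathcal M$, then $\exp=\pi\circ\phi$ is a submersion on its domain in $L^+U$. Because the base point is allowed to vary, conjugate points cause no difficulty.

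**Lemma 4.4.** *Let $\mathcal M_1,\mathcal M_2$ share $U$. Let $\mathcal K\subset L^+U$ be an open set on which $\exp^1$ and $\exp^2$ are defined. Suppose that, for $k,k'\in\mathcal K$,*

$$\exp^1k=\exp^1k'\iff\exp^2k=\exp^2k'.\tag{4.5}$$

*Then $F(\exp^1k)=\exp^2k$ defines an isometry between the open sets $\exp^1\mathcal K$ and $\exp^2\mathcal K$.*

*Proof.* By (4.5), $F$ is a bijection. Since $\exp^1$ and $\exp^2$ are submersions, their images are open, and both $F$ and $F^{-1}$ are smooth. Differentiating $F(\exp^1\lambda k)=\exp^2\lambda k$ at $\lambda=1$ gives $dF(\phi^1k)=\phi^2k$.

A vector $e\in T_k\mathcal K$ defines a variation of $\gamma_k^i$ through null geodesics. Its Jacobi field $J$ satisfies $J(0)=d\pi(e)$ and $J(1)=d\exp^i(e)$. Since the geodesics of the variation are all null, $g_i(\dot\gamma^i_k,J)$ is constant (Gauss lemma). Hence

$$g_1\big(\phi^1k,d\exp^1(e)\big)=g\big(k,d\pi(e)\big)=g_2\big(\phi^2k,d\exp^2(e)\big)=(F^*g_2)\big(\phi^1k,d\exp^1(e)\big).$$

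As $d\exp^1$ is onto, we get $(F^*g_2-g_1)(\phi^1k,\cdot)=0$. At a given point $q\in\exp^1\mathcal K$, the vectors $\phi^1k$ based at $q$ form a non-empty open subset of the null cone. Since $d\ge2$, they span $T_q\mathcal M_1$. Thus $F^*g_2=g_1$. ∎

**Proposition 4.2.** *Under the assumptions of Proposition 4.1, let $W_i'$ be the set of visible points of $\mathcal M_i$ that belong to $\exp^i(L^+U)$. There is an isometry from $W_1'$ onto $W_2'$ which is the identity on $U\cap W_1'$.*

*Proof.* Let $\mathcal K$ be the open set of $k\in L^+U$ for which $\exp^1k$ is defined and visible. By Proposition 4.1, we get the same set with $\exp^2$ in place of $\exp^1$, and the points $\exp^1k$ and $\exp^2k$ have the same shadow. Lemma 4.3 (ii) then gives (4.5), and Lemma 4.4 gives the isometry $F$.

A point $q\in U\cap W_1'$ is the endpoint of a short null geodesic contained in $U$. This curve is a geodesic of both space-times, so $F(q)=q$. ∎

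It remains to identify $W_i'$. Let $\mathcal M$ be globally hyperbolic and $U$ connected. Then $\exp(L^+U)\subset J^+(U)=I^+(U)$. Conversely,

$$q\in I^+(U)\ \text{ and }\ U\not\subset J^-(q)\quad\Longrightarrow\quad q\in\exp(L^+U).\tag{4.6}$$

Indeed, the connected set $U\setminus\{q\}$ meets the open set $I^-(q)$ and the complement of the closed set $J^-(q)$. It therefore contains a point of $J^-(q)\setminus I^-(q)$, and (C1) applies.

*Proof of Theorem 3.2.* Assume (i), and take $D=U$. Clearly $W_i'\subset I_i^+(U)\cap I_i^-(U)$. Conversely, let $x\ll q\ll y$ with $x,y\in U$. Then $y\in\mathrm{Sh}(q)$ and $x\notin\mathrm{Sh}(q)$, so $q$ is visible. Also $y\notin J^-(q)$, so (4.6) applies. Hence $W_i'=I_i^+(U)\cap I_i^-(U)$, and Proposition 4.2 gives (iii).

Assume (ii). In the proof of Proposition 4.1, replace $u_B$ by $Gf$, where $f\ge0$ is smooth and $\{f>0\}$ is the ball $B$. By Example 2.2 and Proposition 3.1, this function has all the properties of $u_B$ that were used. So (iii) follows in the same way.

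Finally, a timelike curve with both endpoints in $U$ stays in $I^+(U)\cap I^-(U)$. The functions in (i) and (ii), restricted to $T^1_+U$, therefore depend only on the diffusion killed on leaving this open set. Hence (iii) implies (i) and (ii). ∎

*Proof of Theorem 3.3.* Take $D=S$. By (C2), a future inextendible timelike curve of $\mathcal M$ is not contained in $J^-(q)$ for any $q\in\mathcal M$. So (4.6) gives $\exp(L^+U)=I^+(U)\cap\mathcal M$. By Lemma 4.3 (i), a point $q$ is visible if and only if $q\in I^-(S)$ and $S\not\subset J^+(q)$. Hence $W_i'=W_i$, and Proposition 4.2 applies.

If $S$ is a Cauchy hypersurface, then $J^+(q)\cap S$ is compact. It thus differs from $S$ when $S$ is not compact.

If $S$ is null and $y\in\mathrm{Sh}(q)$, follow the generator of $S$ from $y$ towards the past. It is inextendible, so it leaves the compact set $J^+(q)\cap J^-(y)$. As it stays in $J^-(y)$, it leaves $J^+(q)$.

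In both cases the condition $S\not\subset J^+(q)$ holds automatically. ∎

*Proof of Theorem 3.4.* By completeness, $\exp^1$ and $\exp^2$ are defined on $\mathcal K=L^+U$. By the previous proof, every point of $\mathcal M_i$ is visible from $S_i$, and $\exp^i\mathcal K=I_i^+(U)\cap\mathcal M_i$. In view of Lemma 4.4, it suffices to prove (4.5). The resulting isometry fixes $U$ as in Proposition 4.2.

By symmetry, suppose that $\exp^1k=\exp^1k'=q$, while $q_2=\exp^2k$ and $q_2'=\exp^2k'$ are distinct. By Lemma 4.3, after possibly exchanging $k$ and $k'$, there is a relatively compact ball $B\subset S_2$ such that

$$q_2\in I_2^-(B),\qquad q_2'\notin J_2^-(\overline B).$$

The function $u^2_B$ belongs to $\mathcal H^+(\mathcal M_2)$. So it coincides on $T^1_+U$ with some $h\in\mathcal H^+(\mathcal M_1)$.

Let $\tilde k$ be close to $k$. Then $\gamma^2_{\tilde k}(\Lambda)\in I_2^-(B)$ for some $\Lambda>1$. By Theorem 3.1 (i) in $\mathcal M_2$, the lower limit of $E^{-1}\log h$ in the direction $\tilde k$ is greater than $-2/\sigma^2$. By Theorem 3.1 (ii) in $\mathcal M_1$, this forces $\exp^1\tilde k\in\overline{P(h)}$.

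Let $\tilde k'$ be close to $k'$. Then $\gamma^2_{\tilde k'}(\Lambda)\notin J_2^-(\overline B)$ for some $\Lambda<1$. By Theorem 3.1 (ii) in $\mathcal M_2$, the upper limit of $E^{-1}\log h$ in the direction $\tilde k'$ is less than $-2/\sigma^2$. By Theorem 3.1 (i) in $\mathcal M_1$, this forces $\exp^1\tilde k'\notin P(h)$.

Since $\exp^1$ is an open map, $q$ has a neighborhood which is contained in $\overline{P(h)}$ and disjoint from $P(h)$. This is impossible, and (4.5) follows. ∎

## References

[AFO] S. Alexakis, A. Feizmohammadi, L. Oksanen. Lorentzian Calderón problem under curvature bounds. *Invent. Math.* 229 (2022).

[AILT] S. Alexakis, H. Isozaki, M. Lassas, T. Tyni. Inverse scattering problems for non-linear wave equations on Lorentzian manifolds. arXiv:2411.09354.

[Ang] J. Angst. Asymptotic behavior of a relativistic diffusion in Robertson-Walker space-times. arXiv:1405.0142.

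[AT] J. Angst, C. Tardif. On the Poisson boundary of the relativistic Brownian motion. *Ann. Inst. H. Poincaré Probab. Statist.* 56 (2020), 2792–2821.

[Bai08] I. Bailleul. Poisson boundary of a relativistic diffusion. *Probab. Theory Related Fields* 141 (2008), 283–329.

[Bai11] I. Bailleul. A probabilistic view on singularities. *J. Math. Phys.* 52 (2011), 023520.

[BKLL] T. Balehowsky, A. Kujanpää, M. Lassas, T. Liimatainen. An inverse problem for the relativistic Boltzmann equation. arXiv:2011.09312.

[Dud] R. M. Dudley. Lorentz-invariant Markov processes in relativistic phase space. *Ark. Mat.* 6 (1966), 241–268.

[EH] N. Engelhardt, G. T. Horowitz. Towards a reconstruction of general bulk metrics. arXiv:1605.01070.

[Fra09] J. Franchi. Relativistic diffusion in Gödel's universe. *Comm. Math. Phys.* 290 (2009).

[Fra12] J. Franchi. Small time asymptotics for an example of strictly hypoelliptic heat kernel. arXiv:1209.1946.

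[FLJ] J. Franchi, Y. Le Jan. Relativistic diffusions and Schwarzschild geometry. *Comm. Pure Appl. Math.* 60 (2007), 187–251.

[IK] K. Ichihara, H. Kunita. A classification of the second order degenerate elliptic operators and its probabilistic characterization. *Z. Wahrsch. Verw. Gebiete* 30 (1974), 235–254.

[KLU] Y. Kurylev, M. Lassas, G. Uhlmann. Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations. *Invent. Math.* 212 (2018), 781–857.

[KN] C. N. Kozameh, E. T. Newman. Theory of light cone cuts of null infinity. *J. Math. Phys.* 24 (1983).

[Lam] J. Lamperti. Semi-stable Markov processes I. *Z. Wahrsch. Verw. Gebiete* 22 (1972), 205–225.

[LTU] M. Lassas, M. Taylor, G. Uhlmann. The Dirichlet-to-Neumann map for complete Riemannian manifolds with boundary. *Comm. Anal. Geom.* 11 (2003).

[OAI] OpenAI. Smooth anisotropic uniqueness in the Calderón problem from one boundary patch. Preprint, September 2026, github.com/openai/math.

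[ON] B. O'Neill. *Semi-Riemannian Geometry with Applications to Relativity.* Academic Press, 1983.

[ORS] L. Oksanen, Rakesh, M. Salo. Semiglobal uniqueness for the Lorentzian Calderón problem. arXiv:2608.13116.

[OS] L. Oksanen, M. Sarkkinen. Counterexamples to the Lorentzian Calderón problem. arXiv:2604.20320.

[Var] S. R. S. Varadhan. On the behavior of the fundamental solution of the heat equation with variable coefficients. *Comm. Pure Appl. Math.* 20 (1967), 431–455.
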